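\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathtools, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiterX{\inp}[2]{\langle}{\rangle}{#1, #2}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\Exp}{E}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\lift}{lift}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\opnorm}[1]{\norm{#1}_{\mathrm{op}}}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}_n}

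\title{A Linear-Algebraic Analysis of PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much geometry is needed to determine the excess risk of principal component
analysis? El Hanchi, Erdogdu and Maddison used Riemannian calculus to prove a
central limit theorem for the principal subspace, a limit law for its excess
risk, and a corresponding finite-sample bound. We derive all three from two
matrix identities. In a suitable basis, the error of PCA solves a linear
equation, and the excess risk is exactly a weighted sum of squares of this
error. The limit theorems then follow from Slutsky's lemma, under the original
moment assumptions. The finite-sample bound follows by exchanging one basis
vector and applying Bessel's inequality. It comes with a smaller constant, and
needs only one of the three terms in the original sample size condition.
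\end{abstract}

\section{Introduction}
\label{sec:introduction}
Principal component analysis (PCA) estimates the leading $k$-dimensional
eigenspace of a covariance matrix $\Sigma$ by that of its empirical version
$\Sigma_n$. Its excess risk is the additional reconstruction error that this
substitution causes on a fresh data point.

The classical way to study this quantity is to expand the empirical spectral
projector in $\Sigma_n - \Sigma$ \cite{Tyl81,DPR82}. Together with the projector
calculus of Rei\ss{} and Wahl \cite{RW20}, this gives the limit law of the
excess risk when the whole matrix $\Sigma_n$ obeys a central limit theorem; see
\cite{Dre25} for a recent use of this route.

El Hanchi, Erdogdu and Maddison \cite{EEM25} went further in two ways. Their
Theorem~1 gives the limit laws of the subspace and of the excess risk when only
the off-diagonal block of $\Sigma_n$ has finite variance. Their Theorem~2 is a
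finite-sample bound governed by the same constant as the limit. They treat PCA
as an M-estimator on the Grassmannian. The proof of the first theorem combines
the Davis--Kahan theorem, a self-concordance inequality, a localization
argument, and Taylor expansions controlled through parallel transport and a
third covariant derivative. The proof of the second adds a concentration
argument for the empirical Hessian, based on the Bousquet and matrix Bernstein
inequalities.

We prove both theorems without any of these steps. We record the error of PCA by
the sines of its principal angles, in a matrix $Y$. The excess risk is then
exactly quadratic in $Y$, so it has no Taylor remainder. Moreover, $Y$ solves a
linear equation whose right-hand side has the off-diagonal block of $\Sigma_n$
as a factor, so no rate of convergence is needed for the other blocks.

These two identities form Lemma~\ref{lem:identities}, and give
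Theorem~\ref{thm:asymptotics}, which is \cite[Theorem~1]{EEM25}, in a few lines.
One more observation turns them into a deterministic bound on the excess risk
(Proposition~\ref{prop:bound}). From it we obtain Theorem~\ref{thm:finite},
which implies \cite[Theorem~2]{EEM25}. Apart from textbook facts, the only result
we quote is a moment inequality of Tropp \cite{Tro16}. As in \cite{EEM25}, it
serves to translate the sample size condition of Theorem~\ref{thm:finite} into a
bound on $\Exp\opnorm{\Sigma_n - \Sigma}^2$.

Section~\ref{sec:setup} fixes notation and states the identities.
Sections~\ref{sec:asymptotics}, \ref{sec:deterministic} and~\ref{sec:finite}
contain the asymptotic, deterministic and finite-sample results, and
Section~\ref{sec:discussion} discusses their limitations. The Appendix gives
complete proofs.

\section{Problem setup \& Background}
\label{sec:setup}
Let $X, X_1, \dotsc, X_n$ be i.i.d.\ vectors in $\R^d$ with
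$\Exp\norm{X}_2^2 < \infty$, and put $\Sigma \defeq \Exp[XX^T]$ and
$\Sigma_n \defeq n^{-1}\sum_{i=1}^n X_iX_i^T$. Fix $1 \leq k < d$. If
$U \in \R^{d \times k}$ has orthonormal columns, we write $[U]$ for its column
space. The reconstruction risk of this subspace is
\begin{equation}
\label{eq:risk}
    R([U]) \defeq \tfrac12 \Exp\norm{X - UU^TX}_2^2
    = \tfrac12 \Tr(\Sigma) - \tfrac12 \Tr(U^T\Sigma U).
\end{equation}
Let $u_1, \dotsc, u_d$ be orthonormal eigenvectors of $\Sigma$, with eigenvalues
$\lambda_1 \geq \dots \geq \lambda_d$. Set $U_* \defeq (u_1, \dotsc, u_k)$ and
$U_\perp \defeq (u_{k+1}, \dotsc, u_d)$. PCA returns a matrix $U_n$ of $k$ leading
orthonormal eigenvectors of $\Sigma_n$, with any rule for ties. We use two
standard properties of it: the subspace $[U_n]$ is invariant under $\Sigma_n$,
and $U_n$ maximizes the block Rayleigh quotient $\Tr(U^T\Sigma_nU)$ among
$d \times k$ matrices with orthonormal columns. We abbreviate
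\begin{equation*}
    \En \defeq R([U_n]) - R([U_*]), \qquad
    \eps_n \defeq \opnorm{\Sigma_n - \Sigma}, \qquad
    g \defeq \lambda_k - \lambda_{k+1},
\end{equation*}
and assume throughout that $g > 0$.

\paragraph{Blocks and weights.} In the eigenbasis of $\Sigma$, the blocks of
$\Sigma_n$ are
\begin{equation*}
    A \defeq U_*^T\Sigma_nU_*, \qquad
    B \defeq U_\perp^T\Sigma_nU_*, \qquad
    C \defeq U_\perp^T\Sigma_nU_\perp.
\end{equation*}
The corresponding blocks of $\Sigma$ are
$D_1 \defeq \diag(\lambda_1, \dotsc, \lambda_k)$, zero, and
$D_2 \defeq \diag(\lambda_{k+1}, \dotsc, \lambda_d)$. For $i \in [d-k]$ and
$j \in [k]$ let $\delta_{ij} \defeq \lambda_j - \lambda_{k+i} \geq g$. These gaps
define an inner product on $\R^{(d-k) \times k}$,
\begin{equation}
\label{eq:inner}
    \inp{T}{T'}_* \defeq \sum_{i,j} \delta_{ij} T_{ij} T'_{ij}
    = \inp{TD_1 - D_2T}{T'}_F,
\end{equation}
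whose norm we denote by $\norm{\cdot}_*$.

\paragraph{Distance and logarithm.} Two geometric objects appear in the
statement of Theorem~\ref{thm:asymptotics}, and we need only their formulas
\cite[Section~2.1]{EEM25}. The principal angles
$\theta_1, \dotsc, \theta_k \in [0, \pi/2]$ between $[U_*]$ and $[U]$ are the
arccosines of the singular values of $U_*^TU$, and
$\dist^2([U], [U_*]) \defeq \sum_j \theta_j^2$. When no angle equals $\pi/2$, the
lifted Riemannian logarithm is
\begin{equation}
\label{eq:log}
    \lift_{U_*}(\Log_{[U_*]}([U])) \defeq P\arctan(S)Q^T,
\end{equation}
where $PSQ^T$ is a singular value decomposition (SVD) of
$(I - U_*U_*^T)U(U_*^TU)^{-1}$. This depends only on $[U]$. We write $L_n$ for
(\ref{eq:log}) at $U = U_n$, and give it an arbitrary value if some angle equals
$\pi/2$.

\subsection{An aligned basis of the principal subspace}
Take a polar decomposition $U_*^TU_n = KO$, with $K$ symmetric positive
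semidefinite and $O$ orthogonal.\footnote{If $O$ is not unique, any measurable
choice will do. We suppress the dependence of $A, B, C, K, M, V, Y$ on $n$.}
Then $V \defeq U_nO^T$ is another orthonormal basis of $[U_n]$. With
$Y \defeq U_\perp^TV$, it satisfies
\begin{equation}
\label{eq:aligned}
    V = U_*K + U_\perp Y, \qquad K = (I_k - Y^TY)^{1/2},
\end{equation}
where the second relation is $V^TV = I_k$.

\begin{lemma}
\label{lem:identities}
    Let $M \defeq V^T\Sigma_nV$. Then
    \begin{align}
        \En &= \tfrac12 \norm{Y}_*^2, \label{eq:quadratic} \\
        YM - CY &= BK. \label{eq:linear}
    \end{align}
    Moreover, $\dist([U_n], [U_*]) \leq 2\norm{Y}_F$, and if $\norm{Y}_F < 1$
    then $\norm{L_n - U_\perp Y}_F \leq \norm{Y}_F^3$.
\end{lemma}

Neither identity is new. The first is a form of the spectral decomposition of
the excess risk in \cite[Section~2.3]{RW20}. The second is one block of the
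eigenvector equation. Like the aligned basis, it is a standard tool in the
perturbation theory of invariant subspaces \cite{DK70,SS90}. We prove both in
Appendix~\ref{apdx:basis}.

\section{Asymptotic characterization}
\label{sec:asymptotics}
The following theorem has the same hypotheses and conclusions as
\cite[Theorem~1]{EEM25}.

\begin{theorem}
\label{thm:asymptotics}
    Suppose that $\lambda_k > \lambda_{k+1}$, that $\Exp\norm{X}_2^2 < \infty$,
    and that the moments
    \begin{equation*}
        \Lambda_{ijst} \defeq
        \Exp[\inp{u_{k+i}}{X}\inp{u_j}{X}\inp{u_{k+s}}{X}\inp{u_t}{X}],
        \qquad i, s \in [d-k], \quad j, t \in [k],
    \end{equation*}
    are finite. Let $G$ and $H$ be centered Gaussian $(d-k) \times k$ matrices
    with
    \begin{equation*}
        \Exp[G_{ij}G_{st}] = \frac{\Lambda_{ijst}}{\delta_{ij}\delta_{st}},
        \qquad
        \Exp[H_{ij}H_{st}] = \frac{\Lambda_{ijst}}{\sqrt{\delta_{ij}\delta_{st}}}.
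    \end{equation*}
    As $n \to \infty$ we have:
    \begin{itemize}[leftmargin=*]
        \item Consistency: $\dist([U_n], [U_*]) \to 0$ in probability.
        \item Asymptotic normality:
        $\sqrt{n} \cdot \lift_{U_*}(\Log_{[U_*]}([U_n])) \xrightarrow{d} U_\perp G$.
        \item Excess risk: $n \cdot \En \xrightarrow{d} \frac12 \norm{H}_F^2$.
    \end{itemize}
\end{theorem}

The reason is visible in (\ref{eq:linear}). The coefficients $M$, $C$ and $K$
converge to $D_1$, $D_2$ and $I_k$, and with these values the equation reads
$\delta_{ij}Y_{ij} = B_{ij}$. The matrix $B$ is an average of centered i.i.d.\
terms with covariance $\Lambda$. Hence $\sqrt{n}\,Y$ converges to $G$ in
distribution, and (\ref{eq:quadratic}) gives the law of the excess risk.

\textbf{Relationship with existing proofs.} Reading a limit law off the
eigenvector equation goes back at least to Anderson \cite{And63}, who treated
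Gaussian data. Resolvent expansions, as in \cite{Tyl81,KL16,Dre25}, leave a
remainder of order $\eps_n^2$. To discard it one needs
$\eps_n = o_P(n^{-1/4})$, which the hypotheses of Theorem~\ref{thm:asymptotics} do
not provide. In \cite{EEM25} the remainder is instead quadratic in the estimation
error, and self-concordance supplies the preliminary rate that makes it
negligible. Here the nonlinearity stays inside the coefficients of
(\ref{eq:linear}), and it is enough that they converge. The recent expansions of
the excess risk in \cite{HHY26,DLH26} concern growing dimension, under stronger
assumptions on the data.

\begin{remark}[Other symmetric matrices]
    The proof does not use that $XX^T$ is positive semidefinite or of rank one.
    It applies to averages of i.i.d.\ copies of any integrable symmetric matrix
    $W$, with $\Sigma = \Exp W$, the risk given by the right-hand side of
    (\ref{eq:risk}), and
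    $\Lambda_{ijst} = \Exp[(u_{k+i}^TWu_j)(u_{k+s}^TWu_t)]$. This is the extension
    described in \cite[Remark~2]{EEM25}.
\end{remark}

\section{A perturbation bound for the block Rayleigh quotient}
\label{sec:deterministic}
If $\delta_{ij}Y_{ij} = B_{ij}$ held exactly, the excess risk would equal
$\frac12\sum_{i,j} B_{ij}^2/\delta_{ij}$. The next result bounds the excess risk
by an explicit multiple of this quantity. It involves no randomness.

\begin{proposition}
\label{prop:bound}
    If $\eta \defeq 2\eps_n/g < 1$, then
    \begin{equation*}
        \En \leq \frac{1}{2(1-\eta)^2}
        \sum_{i=1}^{d-k}\sum_{j=1}^{k} \frac{B_{ij}^2}{\delta_{ij}}.
    \end{equation*}
\end{proposition}

To prove it, we test (\ref{eq:linear}) against a pair $p, q$ of singular vectors
of $Y$. The only inconvenient term is $q^TMq$, because $M$ depends on the unknown
subspace. But the basis vector $Vq$ can be exchanged for $U_*q$ without losing
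orthonormality, so the optimality of PCA gives $q^TMq \geq q^TAq$. This bounds
each singular value of $Y$, and Bessel's inequality adds up the bounds.

The closest earlier results are the $\tan\theta$ and $\tan 2\theta$ theorems of
Davis and Kahan \cite{DK70}, from whose proofs we borrow the idea of testing
against singular vectors. Those theorems also bound the error in terms of the
off-diagonal block, but they involve a single gap. Deducing an excess risk bound
from them by comparing norms costs a factor $((\lambda_1 - \lambda_d)/g)^2$. We
avoid this loss because the rank-one terms of an SVD remain orthogonal for the
weighted inner product (\ref{eq:inner}). Other bounds that keep track of
individual gaps appear in \cite{RW20,JW18}. We have not found
Proposition~\ref{prop:bound} itself in the literature.

\begin{remark}[Self-concordance]
\label{rem:self}
    Although we do not need it, the self-concordance found in
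    \cite[Proposition~1]{EEM25} can be read off (\ref{eq:quadratic}). Along the
    geodesic from $[U_*]$ to a subspace with nonzero principal angles
    $\theta_\ell < \pi/4$, the excess risk is
    $f(t) = \frac12\sum_\ell a_\ell \sin^2(t\theta_\ell)$ for some
    $a_\ell \geq g$. Hence $\abs{f'''(t)} \leq 2\theta\tan(2t\theta)f''(t)$ on
    $[0, 1]$, where $\theta$ is the largest angle.
\end{remark}

\section{Non-asymptotic bound}
\label{sec:finite}
Following \cite{EEM25}, let $c(d) \defeq 4(1 + 2\lceil\log d\rceil)$ and
\begin{equation*}
    \mathcal{S} \defeq c(d)\,\opnorm{\Exp[(XX^T - \Sigma)^2]}, \qquad
    r(n) \defeq \frac{c(d)^2}{n}
    \Exp\Big[\max_{i \in [n]} \opnorm{X_iX_i^T - \Sigma}^2\Big].
\end{equation*}

\begin{theorem}
\label{thm:finite}
    Suppose that $\lambda_k > \lambda_{k+1}$ and $\Exp\norm{X}_2^4 < \infty$. Let
    $\delta \in (0, 1)$, and let $n$ satisfy
    \begin{equation}
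    \label{eq:sample}
        n \geq \frac{16(\mathcal{S} + r(n))}{\delta(\lambda_k - \lambda_{k+1})^2}.
    \end{equation}
    Then, with probability at least $1 - \delta$,
    \begin{equation}
    \label{eq:finite}
        \En \leq \frac{58\,\kappa}{n\delta}, \qquad \text{where} \quad
        \kappa \defeq \sum_{i=1}^{d-k}\sum_{j=1}^{k}
        \frac{\Exp[\inp{u_{k+i}}{X}^2\inp{u_j}{X}^2]}{\lambda_j - \lambda_{k+i}}.
    \end{equation}
\end{theorem}

Theorem~2 of \cite{EEM25} has $75$ in place of $58$, and adds
\begin{equation}
\label{eq:extra}
    (32\mathcal{V} + 4)\log(3k(d-k)) + (16\nu + 8)\log(4/\delta)
\end{equation}
to the right-hand side of (\ref{eq:sample}), where $\mathcal{V}$ and $\nu$ are
nonnegative variance parameters of the Hessian of the loss. It is therefore a
consequence of Theorem~\ref{thm:finite}.\footnote{The gap condition is misprinted
there as $\lambda_{k+1} > \lambda_k$. The value $\delta = 0$ is also allowed
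there, but the statement is then empty.}

We use (\ref{eq:sample}) only through its consequence
\begin{equation}
\label{eq:moment}
    \Exp[\eps_n^2] \leq \delta g^2/8.
\end{equation}
The next example shows that the factor $1/8$ cannot be replaced by $8$, whatever
the constant in (\ref{eq:finite}).

\begin{example}[A rare large observation]
\label{ex:rare}
    Take $d = 2$, $k = 1$ and $\delta \leq 1/8$. Let $X = \sqrt{n}\,e_2$ with
    probability $2\delta/n$, and $X = e_1$ otherwise. Then
    $\Sigma = \diag(1 - 2\delta/n, 2\delta)$, so $g \geq 1/2$ and $\kappa = 0$.
    If $N$ counts the observations equal to $\sqrt{n}\,e_2$, then
    $\Sigma_n = \diag(1 - N/n, N)$ and
    $\Exp[\eps_n^2] = \operatorname{Var}(N) \leq 2\delta \leq 8\delta g^2$. The
    event $N \geq 1$ has probability at least $1 - e^{-2\delta} > \delta$. On this
    event PCA selects $e_2$, and $\En = g/2 > 0$.

    Now let $\delta = 1/n$. In this example $\mathcal{V}$ and $\nu$ are at most
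    $\Exp[(\inp{e_1}{X}^2 - \inp{e_2}{X}^2)^2]/g^2 \leq 12$, so $n$ exceeds
    (\ref{eq:extra}) once it is large. Yet the empirical Hessian at $[U_*]$, which
    is the scalar $A - C$, is negative with probability greater than $\delta$.
    Thus \cite[Lemma~5]{EEM25}, which asserts its positivity with probability
    $1 - \delta/4$ whenever $n$ exceeds (\ref{eq:extra}), needs a further
    hypothesis. By Theorem~\ref{thm:finite}, the theorem deduced from that lemma
    is nonetheless correct.
\end{example}

\section{Discussion}
\label{sec:discussion}
Both main theorems of \cite{EEM25} follow from the identities
(\ref{eq:quadratic}) and (\ref{eq:linear}) and the optimality of PCA. The
identities also separate the roles of the blocks of $\Sigma_n$. The off-diagonal
block determines the size of the error and its limit law. The diagonal blocks
only need to be accurate enough to preserve the gaps.

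Two limitations remain. First, like \cite{EEM25}, we need
$\lambda_k > \lambda_{k+1}$, since otherwise the limiting form of
(\ref{eq:linear}) is singular. See \cite{RW20} for results without a gap.
Second, condition (\ref{eq:moment}) compares the whole perturbation with the
smallest gap, which is wasteful when the spectrum is spread out. The proof of
Proposition~\ref{prop:bound} uses only that $\eta < 1$ and that
\begin{equation*}
    q^TAq - p^TCp \geq (1 - \eta)(q^TD_1q - p^TD_2p)
    \qquad \text{for all unit vectors } p, q.
\end{equation*}
Any sharper estimate for the probability of this event therefore improves the
sample size condition, with no separate argument to place $[U_n]$ near $[U_*]$.

\appendix

\section{Computations in the aligned basis}
\label{apdx:basis}
Write a reduced SVD of $Y$ as
\begin{equation}
\label{eq:svd}
    Y = \sum_\ell \sin(\theta_\ell)\, p_\ell q_\ell^T, \qquad
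    \theta_\ell \in (0, \pi/2],
\end{equation}
with orthonormal families $(p_\ell)$ in $\R^{d-k}$ and $(q_\ell)$ in $\R^k$. The
sum is empty if $Y = 0$. By (\ref{eq:aligned}), we have
$Kq_\ell = \cos(\theta_\ell)\,q_\ell$, and $K$ is the identity on the orthogonal
complement of the $q_\ell$. Since $K = U_*^TV$, the $\theta_\ell$ are the nonzero
principal angles between $[U_*]$ and $[U_n]$.

\begin{proof}[Proof of Lemma~\ref{lem:identities}]
    By (\ref{eq:risk}) and (\ref{eq:aligned}),
    \begin{equation*}
        2\En = \Tr(D_1) - \Tr(KD_1K) - \Tr(Y^TD_2Y)
        = \Tr(Y^TYD_1) - \Tr(Y^TD_2Y) = \norm{Y}_*^2.
    \end{equation*}
    Since $[V]$ is invariant under $\Sigma_n$, we have $\Sigma_nV = VM$.
    Multiplying on the left by $U_\perp^T$ gives $BK + CY = YM$, which is
    (\ref{eq:linear}).

    If $\norm{Y}_F < 1$, then $K$ is invertible and
    $(I - U_*U_*^T)VK^{-1} = U_\perp\sum_\ell \tan(\theta_\ell)\,p_\ell q_\ell^T$.
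    So (\ref{eq:log}) gives
    $L_n = U_\perp\sum_\ell \theta_\ell\, p_\ell q_\ell^T$. The last two claims
    now follow from (\ref{eq:svd}) and the inequalities
    $0 \leq \arcsin(s) - s \leq s^3 \leq s$ on $[0, 1]$.
\end{proof}

\section{Analysis of the block Rayleigh quotient}
\label{apdx:block}
\begin{proof}[Proof of Proposition~\ref{prop:bound}]
    By (\ref{eq:inner}),
    \begin{equation*}
        \inp{p_\ell q_\ell^T}{p_mq_m^T}_*
        = (p_\ell^Tp_m)(q_\ell^TD_1q_m) - (p_\ell^TD_2p_m)(q_\ell^Tq_m).
    \end{equation*}
    Hence the matrices $p_\ell q_\ell^T$ in (\ref{eq:svd}) are orthogonal for
    $\inp{\cdot}{\cdot}_*$, with squared norms
    \begin{equation*}
        a_\ell \defeq q_\ell^TD_1q_\ell - p_\ell^TD_2p_\ell \geq g.
    \end{equation*}

    Fix $\ell$ and drop it from the notation. Complete $q$ to an orthonormal
    basis $q, z_2, \dotsc, z_k$ of $\R^k$. Then $Vq, Vz_2, \dotsc, Vz_k$ is an
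    orthonormal basis of $[U_n]$. This family stays orthonormal when $Vq$ is
    replaced by $U_*q$, because
    $(U_*q)^TVz_j = q^TKz_j = \cos(\theta)\,q^Tz_j = 0$. As $U_n$ is a maximizer,
    the replacement cannot increase the block Rayleigh quotient of $\Sigma_n$.
    Therefore $q^TMq \geq q^TAq$. Multiplying (\ref{eq:linear}) by $p^T$ on the
    left and by $q$ on the right, we get
    \begin{align*}
        \cos(\theta)\, p^TBq = \sin(\theta)\,(q^TMq - p^TCp)
        &\geq \sin(\theta)\,(q^TAq - p^TCp) \\
        &\geq \sin(\theta)\,(a - 2\eps_n) \geq (1 - \eta)\,a\sin(\theta).
    \end{align*}
    In particular, $\abs{p^TBq} \geq (1 - \eta)\,a\sin(\theta) > 0$.

    Define $Z$ by $Z_{ij} \defeq B_{ij}/\delta_{ij}$, so that
    $p_\ell^TBq_\ell = \inp{Z}{p_\ell q_\ell^T}_*$. By orthogonality, the last
    bound, and Bessel's inequality,
    \begin{equation*}
        (1-\eta)^2\norm{Y}_*^2
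        = (1-\eta)^2\sum_\ell a_\ell\sin^2(\theta_\ell)
        \leq \sum_\ell \frac{\inp{Z}{p_\ell q_\ell^T}_*^2}{a_\ell}
        \leq \norm{Z}_*^2 = \sum_{i,j}\frac{B_{ij}^2}{\delta_{ij}}.
    \end{equation*}
    By (\ref{eq:quadratic}), this is the claim.
\end{proof}

\section{Proofs of main results}
\label{apdx:proofs}
\subsection{Proof of Theorem~\ref{thm:asymptotics}}
\textbf{Consistency.} We have $\Tr(V^T\Sigma_nV) \geq \Tr(U_*^T\Sigma_nU_*)$, and
replacing $\Sigma_n$ by $\Sigma$ changes each side by at most $k\eps_n$. Thus
$2\En \leq 2k\eps_n$, and (\ref{eq:quadratic}) gives
$g\norm{Y}_F^2 \leq 2k\eps_n$. By the law of large numbers, $\eps_n \to 0$ almost
surely. Hence $Y \to 0$ and, by Lemma~\ref{lem:identities},
$\dist([U_n], [U_*]) \to 0$ almost surely.

\textbf{Asymptotic normality.} By (\ref{eq:aligned}), it follows that
$K \to I_k$ and $V \to U_*$. Since $\Sigma_n \to \Sigma$, also $M \to D_1$ and
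$C \to D_2$. So the linear maps $\mathcal{L}_n(T) \defeq TM - CT$ on
$\R^{(d-k) \times k}$ converge almost surely to the invertible map $\mathcal{L}$
that multiplies entry $(i,j)$ by $\delta_{ij}$. With probability tending to one,
$\mathcal{L}_n$ is invertible, and (\ref{eq:linear}) reads
\begin{equation*}
    \sqrt{n}\,Y = \mathcal{L}_n^{-1}(\sqrt{n}\,BK).
\end{equation*}
The matrix $B$ is the average of $n$ i.i.d.\ copies of
$(\inp{u_{k+i}}{X}\inp{u_j}{X})_{i,j}$, which has mean zero and covariance
$\Lambda$. By the central limit theorem, $\sqrt{n}\,B$ converges in distribution
to a centered Gaussian matrix $\Gamma$ with this covariance. Slutsky's lemma
gives $\sqrt{n}\,Y \xrightarrow{d} \mathcal{L}^{-1}(\Gamma)$, which has the law
of $G$. In particular $\sqrt{n}\,\norm{Y}_F^3 \to 0$ in probability, so
$\sqrt{n}\,L_n \xrightarrow{d} U_\perp G$ by Lemma~\ref{lem:identities}.

\textbf{Excess risk.} By (\ref{eq:quadratic}) and continuous mapping,
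$n\En = \frac12\norm{\sqrt{n}\,Y}_*^2 \xrightarrow{d}
\frac12\sum_{i,j}\delta_{ij}G_{ij}^2$. The matrix
$(\sqrt{\delta_{ij}}\,G_{ij})_{i,j}$ has the law of $H$. \qed

\subsection{Proof of Theorem~\ref{thm:finite}}
Tropp's inequality \cite[Theorem~5.1(2)]{Tro16} states that independent centered
symmetric $d \times d$ random matrices $W_1, \dotsc, W_n$ satisfy
\begin{equation*}
    \Big(\Exp\Big\lVert\sum_i W_i\Big\rVert_{\mathrm{op}}^2\Big)^{1/2}
    \leq \sqrt{c(d)}\,\Big\lVert\sum_i \Exp[W_i^2]\Big\rVert_{\mathrm{op}}^{1/2}
    + c(d)\Big(\Exp\max_i\opnorm{W_i}^2\Big)^{1/2}.
\end{equation*}
For $W_i = X_iX_i^T - \Sigma$ it gives
$n\Exp[\eps_n^2] \leq 2(\mathcal{S} + r(n))$. So (\ref{eq:sample}) implies
(\ref{eq:moment}), which says that $\Exp[\eta^2] \leq \delta/2$.

Let $\beta \defeq \sum_{i,j} B_{ij}^2/\delta_{ij}$. Each $B_{ij}$ is an average of
$n$ centered i.i.d.\ variables with variance $\Lambda_{ijij}$, so
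$\Exp[\beta] = \kappa/n$. By Markov's inequality,
\begin{equation*}
    \Prob\Big(\eta > \frac45\Big) \leq \frac{25\delta}{32}, \qquad
    \Prob\Big(\beta > \frac{32\kappa}{7n\delta}\Big) \leq \frac{7\delta}{32}.
\end{equation*}
The second bound also holds if $\kappa = 0$, since then $\beta = 0$ almost surely.
With probability at least $1 - \delta$ neither event occurs, and then
Proposition~\ref{prop:bound} gives
$\En \leq \frac{25}{2} \cdot \frac{32\kappa}{7n\delta}
\leq \frac{58\kappa}{n\delta}$. \qed

\subsection{Proof of Remark~\ref{rem:self}}
The aligned basis, the identity (\ref{eq:quadratic}) and the orthogonality of the
$p_\ell q_\ell^T$ were obtained without using any property of $U_n$, so they
apply to every $k$-dimensional subspace. Write the matrix $Y$ of the endpoint as
in (\ref{eq:svd}). By the formula for geodesics in \cite[Section~2.1]{EEM25}, the
point at time $t$ has the aligned basis (\ref{eq:aligned}) with $Y$ replaced by
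$\sum_\ell \sin(t\theta_\ell)\,p_\ell q_\ell^T$. Hence
$f(t) = \frac12\sum_\ell a_\ell\sin^2(t\theta_\ell)$, and
\begin{equation*}
    f''(t) = \sum_\ell a_\ell\theta_\ell^2\cos(2t\theta_\ell), \qquad
    f'''(t) = -2\sum_\ell a_\ell\theta_\ell^3\sin(2t\theta_\ell).
\end{equation*}
The inequality holds term by term, because $x \mapsto x\tan(2tx)$ is
nondecreasing on $[0, \pi/4)$ for $t \in [0, 1]$. \qed

\end{document}
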